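# The Heisenberg relations on the Young graph from one orthogonal matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koshida proved that the defining relations of Khovanov's Heisenberg category hold in the planar algebra of the Young graph with Plancherel weights. We give a short proof from the definitions. The circle relation, the curl relation and both mixed Reidemeister relations say that one square matrix is orthogonal, and this follows from a single divided difference. The braid relation reduces to one matrix entry, in which both sides are the same product. We also give short proofs of the diagrammatic formulas for moments, Boolean cumulants and characters, and of the Rattan–Śniady positivity theorem. The last proof gives a counting rule for the coefficients.

## 1. Introduction

### Previous results

The main theorem of [K1, §4.2] says that an explicit crossing in the planar algebra of the Young graph satisfies the local relations of Khovanov's category [Kh]. It is Theorem 1 below. I know of two proofs.

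* The proof in [K1, §4.3] is direct. It quotes Kerov's formulas for the transition and cotransition probabilities and proves three lemmas and a corollary. It then checks the five relations separately, splitting four of them into fourteen cases in all.
* As [K1] points out, one can instead unpack Khovanov's action on symmetric group modules. This needs that action, the branching rule, Young's orthogonal form, the hook formula, and a computation of the adjunctions in the Young bases.

Related Heisenberg actions also come from categorified quantum groups [QSY, BSW], with more machinery.

The paper [K1] also recovers the dictionary of Kvinge, Licata and Mitchell [KLM] between closed diagrams and functions on Young diagrams. For characters it uses Young's construction of the irreducible representations, and its Appendix B asks for a proof that avoids this. Its motivation is the positivity conjecture of Rattan and Śniady [RS, Conjecture 8], proved in [K2] by an induction on diagrams. A combinatorial interpretation of the coefficients is left open in [K1].

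### What is new

1. **A simpler proof of the main theorem (§3).** It quotes no theorem and uses no representation theory. Of the four relations involving cups and caps, only one is computed. The other three follow because a right inverse of a square matrix is a left inverse. The braid relation needs no case analysis.
2. **A proof of the dictionary (§4)** directly from the definition of characters by symmetric functions.
3. **A short proof of the Rattan–Śniady theorem (§5),** with Koshida's bound on the indices and a rule that counts the coefficients. To my knowledge this rule is new.

Sections 4 and 5 are not needed for the main theorem.

### Credit for the ingredients

Lemma 2 is due to Kerov [Ke] and is reproved here. Treating the mixed relations as the invertibility of one matrix follows [Kh] and Brundan [B]. In representation-theoretic terms that matrix expresses the Mackey decomposition, and I do not claim that the matrix itself is new. The divided-difference argument is classical for Cauchy and Loewner matrices.

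The argument for the braid relation adapts the standard use of intertwiners for the degenerate affine Hecke algebra; see [OV]. The trace identity in §4 is a form of the Murnaghan–Nakayama rule; see [G, OV]. For a single cycle, the integral in §5 appears in [K1, Appendix B].

## 2. The statement

The box $(i,j)$ in row $i$ and column $j$ has content $c=j-i$. Write $\kappa\nearrow\lambda$, and say that $\lambda$ *covers* $\kappa$, if $\lambda$ is $\kappa$ with one box added. Put
$$
f(\lambda)=\prod_{\square\in\lambda}\frac1{\operatorname{hook}(\square)},\qquad \varphi(z)=1-\frac1{z^2}.
$$

Given $\kappa\nearrow\mu\nearrow\nu$, let $r=c(\nu/\mu)-c(\mu/\kappa)$. If the two added boxes are adjacent, then $r=\pm1$ and $\mu$ is the only diagram between $\kappa$ and $\nu$. Otherwise $|r|\ge2$, and exchanging the boxes gives the only other intermediate diagram and changes $r$ to $-r$. For intermediate diagrams $\mu,\mu'$ put
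$$
w(\kappa;\mu,\mu';\nu)=\begin{cases}1/r,&\mu'=\mu,\\ \sqrt{\varphi(r)},&\mu'\ne\mu.\end{cases}
$$
This is symmetric in $\mu$ and $\mu'$.

### The planar algebra

The elements of the planar algebra of [K1] are functions on closed walks in the Young graph. A picture made of oriented strings and boxes is evaluated on a walk as follows.

Label the boundary regions by the walk. Sum over all labellings of the other regions in which the label on the left of each string covers the label on its right. Each box contributes the value of the function placed in it. Each local maximum or minimum of a string contributes
$$
\sqrt{f(\text{label inside the bend})/f(\text{label outside the bend})}.
$$
All boxes, including the outer one, are drawn with their endpoints on top. The value is isotopy invariant, since the factors of a zigzag cancel and those of a full turn of a box telescope.

The *crossing* is the function
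$$
t(\nu\searrow\mu\searrow\kappa\nearrow\mu'\nearrow\nu)=\sqrt{f(\kappa)/f(\nu)}\;w(\kappa;\mu,\mu';\nu).
$$

**Theorem 1 (Koshida).** *The following relations hold.*

* **(R0)** *A counterclockwise circle equals $1$.*
* **(R1)** *A left curl equals $0$.*
* **(R2-1)** *The double crossing on $\uparrow\uparrow$ is the identity.*
* **(R2-2)** *The double crossing on $\uparrow\downarrow$ is the identity.*
* **(R2-3)** *The double crossing on $\downarrow\uparrow$ is the identity minus the cap–cup diagram.*
* **(R3)** *The braid relation holds on $\uparrow\uparrow\uparrow$.*

The labels are those of [K1], except that (R0) is a separate proposition there.

### The relations as matrix identities

Bending a boundary string multiplies both sides of a relation by the same positive factor. We may therefore draw the relations with endpoints at the bottom and top. Stacking pictures is then matrix multiplication.

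**Upward crossings.** Bending the two incoming legs of $t$ downward creates two maxima. Their total weight $\sqrt{f(\nu)/f(\mu)}\sqrt{f(\mu)/f(\kappa)}$ cancels the prefactor of $t$. So an upward crossing has weight $w$, with $\nu$ on its left, $\kappa$ on its right, and $\mu,\mu'$ below and above.

Let $V(\nu/\kappa)$ be the vector space whose basis is the set of increasing paths from $\kappa$ to $\nu$. Let $T_i$ be the operator that changes the $i$-th intermediate diagram according to the matrix $w$. Then (R2-1) and (R3) read
$$
T_1^2=1,\qquad T_1T_2T_1=T_2T_1T_2. \tag{1}
$$

**Sideways crossings.** A sideways crossing is an upward crossing with two opposite legs bent, one around $\kappa$ and one around $\nu$. Fix the labels $\lambda,\lambda'$ of its left and right regions, so that $|\lambda|=|\lambda'|$. The two sideways crossings are the matrix
$$
S_{\nu\kappa}=\sqrt{\frac{f(\kappa)f(\nu)}{f(\lambda)f(\lambda')}}\;w(\kappa;\lambda,\lambda';\nu)
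$$
and its transpose. Here $\nu$ covers both $\lambda$ and $\lambda'$, and $\kappa$ is covered by both.

The cup and cap on $\downarrow\uparrow$ are the column vector $u_\nu=\delta_{\lambda\lambda'}\sqrt{f(\nu)/f(\lambda)}$ and its transpose. A left curl on a string separating $\lambda$ from $\kappa$ has the value
$$
\sum_\nu\frac{f(\nu)}{f(\lambda)}\,w(\kappa;\lambda,\lambda;\nu)=\sqrt{\frac{f(\lambda)}{f(\kappa)}}\;(u^{\mathsf T}S)_\kappa .
$$
Thus (R0), (R1), (R2-2) and (R2-3) read, in this order,
$$
u^{\mathsf T}u=1,\qquad u^{\mathsf T}S=0,\qquad S^{\mathsf T}S=1,\qquad SS^{\mathsf T}=1-uu^{\mathsf T}. \tag{2}
$$
The first two concern only $\lambda=\lambda'$. Theorem 1 is exactly (1) and (2).

## 3. Proof of Theorem 1

### 3.1. Hook lengths

Define
$$
H_\lambda(z)=z\prod_{\square\in\lambda}\varphi\bigl(z-c(\square)\bigr).
$$
Let $x$ run over the contents of the addable boxes of $\lambda$, and $y$ over the contents of the removable boxes. These alternate along the rim, and there is one more $x$ than $y$. Write $\lambda+x$ and $\lambda-y$ for the resulting diagrams, and put $q_y=f(\lambda-y)/f(\lambda)$.

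**Lemma 2.** *We have*
$$
H_\lambda(z)=\frac{\prod_x(z-x)}{\prod_y(z-y)}=z-\sum_y\frac{q_y}{z-y},\qquad H_\lambda'(x)=\frac{f(\lambda)}{f(\lambda+x)}.
$$

*Proof.* Over a run of consecutive contents the product telescopes:
$$
\prod_{c=\alpha}^{\beta}\varphi(z-c)=\frac{z-\alpha+1}{z-\alpha}\cdot\frac{z-\beta-1}{z-\beta}.
$$
Let $(a,b)$ be an addable box, of content $x=b-a$. Cut $\lambda$ into the rows $i<a$ and the remaining parts of the columns $j<b$. Row $i$ has contents $1-i,\dots,e_i$, where $e_i$ is the content of its last box. The part of column $j$ has contents $d_j,\dots,j-a$, where $d_j$ is the content of its bottom box. The factors from the ends $1-i$ and $j-a$ telescope again, to $(z-x)/z$. Hence
$$
H_\lambda(z)=(z-x)\prod_{i<a}\frac{e_i-z+1}{e_i-z}\;\prod_{j<b}\frac{z-d_j+1}{z-d_j}. \tag{3}
$$
The numbers $e_i-x$ and $x-d_j$ are the hook lengths of $(i,b)$ and $(a,j)$ in $\lambda$. These are exactly the hooks that grow by one when $(a,b)$ is added. This proves the formula for $H'_\lambda(x)$.

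Now take $b=1$ in (3). The denominator for row $i$ cancels the numerator for row $i+1$ when these rows have equal length. What remains is $\prod_x(z-x)/\prod_y(z-y)$.

Finally, $H_\lambda(z)=\varphi(z-y)H_{\lambda-y}(z)$ has residue $-H'_{\lambda-y}(y)=-q_y$ at $y$. Since $H_\lambda(z)=z+O(1/z)$ at infinity, the partial fraction expansion follows. ∎

### 3.2. Proof of (2)

Let $\lambda=\lambda'$. The matrix $O=(u\mid S)$ is **square**. By Lemma 2, its row indexed by $\lambda+x$ is
$$
\frac1{\sqrt{H'_\lambda(x)}}\left(1,\ \Bigl(\frac{\sqrt{q_y}}{x-y}\Bigr)_y\right),
$$
and
$$
1+\sum_y\frac{q_y}{(z-y)(z'-y)}=\frac{H_\lambda(z)-H_\lambda(z')}{z-z'}.
$$
At two distinct zeros $x,x'$ of $H_\lambda$ the right side is $0$. At $z=z'=x$ it is $H_\lambda'(x)$. So $OO^{\mathsf T}=1$, which is the last identity in (2). As $O$ is square, $O^{\mathsf T}O=1$ too. Its blocks are the other three identities.

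Let $\lambda\ne\lambda'$. Then $S$ has no rows and no columns unless $\lambda=\kappa+x$ and $\lambda'=\kappa+x'$, where $\kappa=\lambda\cap\lambda'$. In that case $S$ is a single positive number, with $\nu=\lambda\cup\lambda'$, and
$$
S^2=\varphi(x'-x)\,\frac{f(\kappa)/f(\lambda')}{f(\lambda)/f(\nu)}=\frac{\varphi(x'-x)H'_\kappa(x')}{H'_\lambda(x')}=1 .
$$
The last step uses $H_\lambda(z)=\varphi(z-x)H_\kappa(z)$ and $H_\kappa(x')=0$. This proves (2).

### 3.3. Proof of (1)

Each $T_i$ is a direct sum of blocks
$$
(\pm1)\qquad\text{and}\qquad\begin{pmatrix}1/r&\sqrt{1-r^{-2}}\\ \sqrt{1-r^{-2}}&-1/r\end{pmatrix}.
$$
So $T_i$ is symmetric and $T_i^2=1$.

Let $X_i$ multiply a path by the content of its $i$-th added box. Then $T_i$ commutes with $X_j$ for $j\ne i,i+1$, and
$$
T_iX_i=X_{i+1}T_i-1. \tag{4}
$$
Indeed, $X_{i+1}T_i-T_iX_i$ has diagonal entries $r/r=1$. Its other entries vanish because an exchange moves the $i$-th box to position $i+1$.

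On paths of length three, (4) gives
$$
\begin{aligned}
T_1T_2T_1X_1&=T_1T_2(X_2T_1-1)=X_3T_1T_2T_1-1-T_1T_2,\\
T_2T_1T_2X_1&=T_2(X_2T_1-1)T_2=X_3T_2T_1T_2-T_1T_2-1.
\end{aligned}
$$
So the symmetric matrix $D=T_1T_2T_1-T_2T_1T_2$ satisfies $DX_1=X_3D$. Transposing gives $X_1D=DX_3$.

The three boxes have distinct contents $c_1,c_2,c_3$, because a skew shape with two boxes on one diagonal contains a $2\times2$ square. Hence an entry of $D$ can be nonzero only between two paths that add the boxes in opposite orders.

If two opposite orders are both paths, then no box is forced to precede another, so all six orders are paths. To reverse the order, each of the three factors must make an exchange, and each pair of boxes is exchanged once. The corresponding entry of either triple product is therefore
$$
\sqrt{\varphi(c_1-c_2)\,\varphi(c_1-c_3)\,\varphi(c_2-c_3)} .
$$
So $D=0$. **Theorem 1 is proved.** ∎

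## 4. Moments, Boolean cumulants and characters

The moments $M_k$ and Boolean cumulants $B_k$ are defined by the expansions at infinity
$$
\frac1{H_\lambda(z)}=\sum_{k\ge0}M_k(\lambda)z^{-k-1},\qquad H_\lambda(z)=z-\sum_{k\ge2}B_k(\lambda)z^{1-k}.
$$
Define characters by Frobenius's expansion $p_\rho=\sum_\lambda\chi^\lambda_\rho s_\lambda$ of power sums in Schur functions. Put $\dim\lambda=\chi^\lambda_{(1^{|\lambda|})}$. For a partition $\pi$ of $n$, the normalized character is
$$
\Sigma_\pi(\lambda)=\frac{|\lambda|!}{m!}\,\frac{\chi^\lambda_{\pi\cup(1^m)}}{\dim\lambda}\qquad\text{if }m=|\lambda|-n\ge0,
$$
and $\Sigma_\pi(\lambda)=0$ otherwise.

**Theorem 3** ([K1, §§4.4–4.5], after [KLM]).

(a) *A counterclockwise circle carrying $k$ right curls equals $M_k$. A clockwise one equals $B_{k+2}$.*

(b) *The clockwise closure of a permutation of $n$ upward strings, of cycle type $\pi$, equals $\Sigma_\pi$.*

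*Proof.* (a) A right curl on a string separating $\lambda+x$ from $\lambda$ has the value $\sum_yq_y/(x-y)$. This equals $x$, because $H_\lambda(x)=0$. The two circles therefore have the values $\sum_xx^k/H'_\lambda(x)$ and $\sum_yq_yy^k$. Expanding the partial fractions of $1/H_\lambda$ and $H_\lambda$ at infinity identifies these with $M_k$ and $B_{k+2}$.

(b) Distant $T_i$ commute. So by (1) the $T_i$ define an action of $S_n$ on $V(\lambda/\kappa)$, where $|\lambda/\kappa|=n$. The weights of the nested closing arcs telescope, and the closure of $\sigma\in S_n$ has the value
$$
\sum_\kappa\frac{f(\kappa)}{f(\lambda)}\operatorname{Tr}\bigl(\sigma\mid V(\lambda/\kappa)\bigr). \tag{5}
$$
This is $0$ if $|\lambda|<n$. Define operators on symmetric functions by
$$
A_ks_\kappa=\sum_{|\lambda/\kappa|=k}\operatorname{Tr}\bigl(T_1\cdots T_{k-1}\mid V(\lambda/\kappa)\bigr)\,s_\lambda .
$$
We claim that $A_k$ is multiplication by $p_k$.

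Work in variables $\xi_1,\dots,\xi_N$, with $N$ larger than all degrees involved. Let $E=\sum_i\xi_i^2\,\partial/\partial\xi_i$. The alternants $a_\kappa=\det(\xi_j^{\kappa_i+N-i})$ satisfy
$$
p_1a_\kappa=\sum_{\kappa\nearrow\lambda}a_\lambda,\qquad Ea_\kappa=\sum_{\kappa\nearrow\lambda}\bigl(c(\lambda/\kappa)+N-1\bigr)a_\lambda .
$$
Since $s_\kappa=a_\kappa/a_\emptyset$ and $E$ is a derivation, we get
$$
A_1=p_1,\qquad Es_\kappa=\sum_{\kappa\nearrow\lambda}c(\lambda/\kappa)s_\lambda,\qquad [E,p_k]=k\,p_{k+1}.
$$
By induction it suffices to show that $[E,A_k]=kA_{k+1}$.

On paths of length $k+1$, put $\gamma=T_1\cdots T_{k-1}$ and $g=T_1\cdots T_k$. Then $g\gamma g^{-1}=T_2\cdots T_k$. The matrix entries of $EA_k$ and $A_kE$ are $\operatorname{Tr}(X_{k+1}\gamma)$ and $\operatorname{Tr}(X_1g\gamma g^{-1})$, respectively. Iterating $X_{i+1}=T_iX_iT_i+T_i$, which follows from (4), gives
$$
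X_{k+1}=g^{-1}X_1g+\sum_{j=1}^k(j\;\,k{+}1).
$$
Each $(j\;\,k{+}1)\gamma$ is a $(k+1)$-cycle. So the two traces differ by $k\operatorname{Tr}g$, which proves the claim.

Comparing coefficients of $z^{-1}$ in the definition of $H_\lambda$ and in Lemma 2 gives $|\lambda|f(\lambda)=\sum_{\kappa\nearrow\lambda}f(\kappa)$. By induction,
$$
\sum_{|\kappa|=m}f(\kappa)s_\kappa=\frac{p_1^m}{m!},\qquad\text{and so}\qquad \dim\lambda=|\lambda|!\,f(\lambda).
$$

After conjugation, the cycles of $\sigma$ act on consecutive blocks of steps. Cutting paths between the blocks and using the claim shows that the trace in (5) is the coefficient of $s_\lambda$ in $p_\pi s_\kappa$. So (5) is the coefficient of $s_\lambda$ in $p_\pi p_1^m/(m!\,f(\lambda))$. This is $\Sigma_\pi(\lambda)$. ∎

## 5. The Rattan–Śniady theorem, with a counting rule

Let $\pi=(\pi_1,\dots,\pi_\ell)$ be a partition of $n$. Cut $\{1,\dots,n\}$ into consecutive blocks of sizes $\pi_1,\dots,\pi_\ell$. Let $I$ be the set of $i$ such that $i$ and $i+1$ lie in the same block, so that $|I|=n-\ell$.

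An *arc system* assigns to each pair $i<j$ a finite sequence of nonnegative integers. The length of the sequence must be odd if $i\in I$ and $j=i+1$, and even (possibly zero) otherwise. Regard each term $a$ as an arc from $i$ to $j$ with label $a$. The *charge* of a vertex $v$ is
$$
k_v=2+\sum_{\text{arcs leaving }v}a-\sum_{\text{arcs entering }v}(a+1).
$$
The system is *admissible* if every charge lies in $\{0,2,3,4,\dots\}$.

**Theorem 4.** *There are finitely many admissible arc systems, all their charges are at most $n-\ell+2$, and*
$$
(-1)^\ell\,\Sigma_\pi=\sum_{\text{admissible systems}}\ \prod_{v:\,k_v\ne0}(-B_{k_v}).
$$
*In particular, as first proved in* [K2], *$(-1)^\ell\Sigma_\pi$ is a polynomial in $-B_2,\dots,-B_{n-\ell+2}$ with nonnegative integer coefficients.*

*Proof.* Take $\sigma=\prod_{i\in I}T_{n-i}$ in (5). A nonempty product of distinct adjacent transpositions is never the identity. So only the diagonal entries of the factors contribute to the trace, and
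$$
\Sigma_\pi(\lambda)=\sum_{\lambda=\lambda^0\searrow\cdots\searrow\lambda^n}\frac{f(\lambda^n)}{f(\lambda)}\prod_{i\in I}\frac1{y_i-y_{i+1}},\qquad y_i=c(\lambda^{i-1}/\lambda^i). \tag{6}
$$
We claim that
$$
(-1)^\ell\,\Sigma_\pi(\lambda)=\oint\!\cdots\!\oint\ \prod_{i\in I}\frac1{z_{i+1}-z_i}\ \prod_{i<j}\frac1{\varphi(z_j-z_i)}\ \prod_{i=1}^n H_\lambda(z_i)\frac{dz_i}{2\pi\sqrt{-1}}, \tag{7}
$$
where $z_i$ runs counterclockwise over the circle $|z_i|=|\lambda|+2i$.

Integrate $z_1$ first. The enclosed poles are the removable contents $y_1$ of $\lambda$, where $H_\lambda$ has residue $-f(\lambda^1)/f(\lambda)$. Setting $z_1=y_1$ turns each $H_\lambda(z_j)/\varphi(z_j-z_1)$ into $H_{\lambda^1}(z_j)$. The factor $1/(z_2-y_1)$, if present, creates no pole, because $H_{\lambda^1}(y_1)=0$. So the same step applies to $z_2,\dots,z_n$ in turn. The result is the sum (6) multiplied by $(-1)^{n+|I|}=(-1)^\ell$. This proves (7).

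Now expand the integrand using
$$
\frac1{\varphi(z_j-z_i)}=\sum_{m\ge0}\frac1{(z_j-z_i)^{2m}},\qquad
\frac1{z_j-z_i}=\sum_{a\ge0}\frac{z_i^a}{z_j^{a+1}},\qquad
H_\lambda(z)=z+\sum_{k\ge2}(-B_k)z^{1-k}.
$$
These expansions converge absolutely on the contours. The terms of the first two products in (7) are indexed by arc systems, and each system contributes the monomial $\prod_vz_v^{k_v-2}$. Integration in $z_v$ then selects the coefficient of $z^{1-k_v}$ in $H_\lambda(z)$. This coefficient is $1$ if $k_v=0$, is $-B_{k_v}$ if $k_v\ge2$, and is $0$ otherwise. The formula follows.

The total charge is $2n$ minus the number of arcs, so an admissible system has at most $2n$ arcs. The inequality $\sum_{v>i}k_v\ge0$ shows that every arc leaving $i$ has label less than $2n$. Hence there are finitely many admissible systems.

Finally, consider a connected component of an admissible system. It is a union of blocks, say $b$ blocks with $m$ vertices in all. It has at least $m-b$ arcs inside blocks. It has at least $2(b-1)$ arcs between blocks, since such arcs come in parallel pairs. Its total charge is therefore at most
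$$
2m-(m-b)-2(b-1)=m-b+2\le n-\ell+2 .
$$
Charges are nonnegative, so each one satisfies the same bound. ∎

**Example.** For $\pi=(3)$, admissibility at vertex $3$ forces the sequence $(1)$ on the pair $2<3$ and the empty sequence on $1<3$. The sequence on $1<2$ is then $(2)$, $(0)$ or $(0,0,0)$. The charges are $(4,0,0)$, $(2,2,0)$ and $(2,0,0)$, respectively. Thus $-\Sigma_{(3)}=(-B_4)+(-B_2)^2+(-B_2)$.
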